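\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\db{\overline{\partial}}
\def\ddb{\partial\overline{\partial}}
\def\tb{\bar\theta}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\CP{\mathbb{CP}}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\cA{\mathcal A}
\def\bu{\bullet}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Formality of Holomorphic Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a compact K\"ahler manifold, and more generally a manifold in Fujiki's class $\mathcal C$, is $G$-formal for every holomorphic action of a compact Lie group $G$. Nothing is assumed about the spectral sequence of the Borel fibration. Equivariant holomorphic maps are formal as well. We show by examples that the theorem extends neither to all $\ddb$-manifolds nor to all Hamiltonian actions on projective manifolds.
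\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the real homotopy type of the Borel construction $EG\times_GM$ of a compact complex manifold $M$. Following Lillywhite \cite{Li}, we call $M$ ``$G$-formal'' if the algebra $A_G^\bu(M)$ of equivariant forms is formal as an algebra over $R=H^\bu(BG)$, and ``ef'' if the spectral sequence of $M\to EG\times_GM\to BG$ degenerates at $E_2$. Theorem 5.1 of \cite{Li}, obtained independently by Teleman \cite{Te}, says that a compact K\"ahler manifold with a holomorphic action of a compact, connected Lie group is $G$-formal, provided that it is ef. This proviso excludes every action which moves the Albanese torus. For such actions the equivariant $\ddb$-lemma, on which the proof rests, is false.

We shall remove the proviso, along with the connectedness of $G$, and weaken the K\"ahler condition. Our main result, Theorem \ref{main}, is that {\it a compact complex manifold bimeromorphic to a K\"ahler manifold is $G$-formal for every holomorphic action of every compact Lie group $G$, and every finite chain of equivariant holomorphic maps between such manifolds is formal over $R$.} The idea is to pass to a normal subgroup $K$ for which the $\ddb$-lemma does hold, and to return to $G$ by a retraction of cohomology algebras.

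Two stronger statements suggest themselves, and we disprove both. The non-equivariant theorem of \cite{DGMS} uses only the $\ddb$-lemma, so one may hope that all holomorphic actions on $\ddb$-manifolds are $G$-formal. For a connected group of rank $r$ acting with a fixed point on a $\ddb$-manifold $M$, we find that $M^{r+1}$ is $G$-formal if and only if $M$ is ef (Corollary \ref{iff}). This leads to holomorphic circle actions on $\ddb$-manifolds which are not $S^1$-formal (Theorem \ref{ex1}). Since $G$-formality is a topological property, one may also hope to keep the K\"ahler manifold and drop holomorphy of the action. This fails even for a Hamiltonian circle action preserving a K\"ahler form on a rational projective manifold (Theorem \ref{ex2}). The two families of examples begin in complex dimensions six and five. We have not determined the least possible dimensions.

The closest later work on actions which are not ef is that of Amann and Zoller \cite{AZ}. They introduce two weakenings of $G$-formality, called $\mathcal{MOD}$-formality and formal core, and examine them for symplectic actions and hard Lefschetz manifolds, among others. A different notion, formality of the diagram of fixed-point sets, was treated for K\"ahler manifolds by Fine and Triantafillou \cite{FT} for finite groups and by Scull \cite{Sc} for tori. Splitting off the part of an action which is detected by $H^1$ is an old device; see \cite{CR}, \cite{AHP}. The other ideas which we borrow are credited where they are used.

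Section 2 fixes terminology, and section 3 contains the arguments which need no complex structure. The formality theorems are proved in section 4, and the two examples occupy the last section. Some facts about double complexes are collected in an appendix.

Throughout, $G$ is a compact Lie group with identity component $G^0$ and Lie algebra $\fg$. Unless the context says otherwise, manifolds are closed and connected, and coefficients are real. Actions are smooth, and a holomorphic action is an action by biholomorphisms.

\section{$G$-formality and the $\ddb$-lemma}

In this section we review the notions to be used. Our model for the Borel construction is the Cartan complex \cite{GS},
\begin{equation}
A_G^\bu(M)=(S\fg^*\otimes A^\bu(M))^G,\qquad d_G=d-\sum u_i\iota_{X_i},
\end{equation}
where $\{X_i\}$, $\{u_i\}$ are dual bases of $\fg$, $\fg^*$, and $\deg u_i=2$. It is a commutative differential graded algebra over $R=(S\fg^*)^G$, or $R$CDGA. The finite group $G/G^0$ acts on $A_{G^0}^\bu(M)$ with invariants $A_G^\bu(M)$. For connected $G$, the manifold $M$ is ef if and only if $H_G^\bu(M)\to H^\bu(M)$ is onto.

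\begin{definition}
A diagram of $R$CDGA's is {\it formal} if it is joined to its cohomology by a chain of morphisms of diagrams of $R$CDGA's, each a quasi-isomorphism at every vertex. As in \cite{Li}, $M$ is {\it $G$-formal} if $A_G^\bu(M)$ is formal. It is {\it $G$-formal at} $p\in M^G$ if the chain can be taken in the category of algebras augmented over $R$, where $A_G^\bu(M)$ is augmented by restriction to $p$.
\end{definition}

For connected $G$, it is shown in \cite{Li}, Lemma 4.1, that $G$-formality is equivalent to formality of the Borel construction. We shall also use the Eilenberg-Moore theorem, for which see the appendix of \cite{Li}. If $G$ is connected and $L\subset G$ is closed and connected, it says that the natural maps
\begin{equation}\label{EM}
\begin{aligned}
A_G^\bu(M)\otimes_R^{\mathbf L}A_G^\bu(N)&\to A_G^\bu(M\times N),\\
H^\bu(BL)\otimes_R^{\mathbf L}A_G^\bu(M)&\to A_L^\bu(M)
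\end{aligned}
\end{equation}
out of the derived tensor products are quasi-isomorphisms.

A double complex with total differential $d=\partial+\db$ {\it satisfies the $\ddb$-lemma} if $\ker\partial\cap\ker\db\cap\operatorname{im}d=\operatorname{im}\ddb$. A {\it $\ddb$-manifold} is a compact complex manifold whose complex-valued forms have this property. Examples are the manifolds in Fujiki's {\it class $\mathcal C$}, that is, those bimeromorphic to compact K\"ahler manifolds; see \cite{DGMS}, section 5.

Let $B$ be a real CDGA whose complexification is a bigraded algebra and a double complex, with conjugation exchanging the two degrees. Suppose that it satisfies the $\ddb$-lemma. Put $d^c=i(\db-\partial)$ and $Z(B)=\ker d^c$. By \cite{DGMS}, section 6, the inclusion $Z(B)\to B$ and the projection $Z(B)\to(H(B,d^c),0)$ are quasi-isomorphisms. Using them to identify $H(B,d^c)$ with $H(B)$, we obtain quasi-isomorphisms
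\begin{equation}\label{dgms}
B\hookleftarrow Z(B)\overset{\mu}{\to}H(B),
\end{equation}
where $\mu$ sends each cocycle to its class. They are natural for maps preserving the bigrading.

\section{Generalities concerning the condition ef}

In this section $M$ is any smooth $G$-manifold. We first isolate the part of the action which is seen by $H^1(M)$. Afterwards we show that $G$-formality of a large enough power of $M$ can force $M$ to be ef.

Represent classes in $H^1(M)$ by closed $G^0$-invariant forms $\theta$. For $X\in\fg$ the function $\iota_X\theta$ is constant, and depends only on $[\theta]$. We get a $G$-equivariant linear map
\begin{equation}
a:H^1(M)\to(\fg^*)^{G^0},\qquad a[\theta](X)=\iota_X\theta,
\end{equation}
and $d_G\theta=-a[\theta]$. Let $\fk\subset\fg$ be the annihilator of the image of $a$. For $x\in M$, the rule $g\mapsto([\theta]\mapsto\int_x^{gx}\theta)$ defines a homomorphism from $G^0$ to the torus $H_1(M;\R)/H_1(M;\mathbb Z)$, whose kernel has Lie algebra $\fk$. Thus $\fk$ belongs to a closed, connected, normal subgroup $K$ of $G$.

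\begin{definition}
We say that $M$ is {\it almost ef} if it is ef for the action of $K$.
\end{definition}

If $M$ has a fixed point, or is ef for $G^0$, then $a=0$ and $K=G^0$. In general we put
\begin{equation}
B(M)=(S\fk^*\otimes A^\bu(M))^{G^0}=A_K^\bu(M)^{G^0}.
\end{equation}
Restriction of polynomials gives a map $\operatorname{res}:A_{G^0}^\bu(M)\to B(M)$. Every closed invariant $1$-form is a cocycle of $B(M)$, so $H^1(B(M))=H^1(M)$.

\begin{lemma}\label{split}
Let $W\subset H^1(M)$ be a complement to $\ker a$. Then multiplication gives an isomorphism of algebras
$$H_{G^0}^\bu(M)\otimes{\textstyle\bigwedge}W\to H(B(M)).$$
In particular, $\operatorname{res}$ induces an isomorphism of $H_{G^0}^\bu(M)$ with the quotient of $H(B(M))$ by the ideal generated by $W$.
\end{lemma}

\begin{proof}
Write $A=A_{G^0}^\bu(M)$. Let $\theta_1,\dots,\theta_s$ be closed invariant forms representing a basis of $W$, and put $u_j=a[\theta_j]$. The $u_j$ are invariant and form a basis of the annihilator of $\fk$. Taking $G^0$-invariants is exact, so they form a regular sequence in $A$ with quotient $B(M)$. Adjoin generators $v_j$ of degree one with $dv_j=u_j$. By regularity, the map
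$$A\otimes{\textstyle\bigwedge}(v_1,\dots,v_s)\to B(M),\qquad v_j\mapsto0,$$
is a quasi-isomorphism. The elements $w_j=v_j+\theta_j$ are closed, and the algebra on the left is the tensor product of $A$ with $(\bigwedge(w_1,\dots,w_s),0)$. Since $w_j\mapsto\theta_j$, the lemma follows.
\end{proof}

The next argument is due to Blanchard \cite{Bl}.

\begin{lemma}\label{HL}
Let $M$ be orientable of dimension $2n$. Suppose that there is a class $\omega\in H^2(M)$ for which $\omega^j:H^{n-j}(M)\to H^{n+j}(M)$ is an isomorphism for all $j\ge0$. Then $M$ is almost ef.
\end{lemma}

\begin{proof}
Suppose that $d_r$ is the first non-zero differential in the Serre spectral sequence for $K$. Then $r$ is even. Expanding $d_r$ in a basis of $H^r(BK)$, we get derivations $\delta$ of $H^\bu(M)$ of degree $1-r$. They vanish on $H^1(M)$, whose classes extend $K$-equivariantly.

If $r>2$, then $\delta\omega=0$ for reasons of degree. If $r=2$, then
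$$0=\delta(x\omega^n)=-nx\omega^{n-1}\delta\omega\qquad\text{for all }x\in H^1(M),$$
and $\delta\omega=0$ by Poincar\'e duality and the hypothesis. Now let $x$ be primitive of degree $k\le n$. From $\omega^{n-k+1}x=0$ we get $\omega^{n-k+1}\delta x=0$. As $\deg\delta x\le k-1$, this gives $\delta x=0$. The primitive classes and $\omega$ generate $H^\bu(M)$, so $d_r=0$, a contradiction.
\end{proof}

\begin{proposition}\label{powers}
Let $G$ be connected of rank $r$, and suppose that $M^G\ne\emptyset$. If $M^{r+1}$ is $G$-formal for the diagonal action, then $M$ is ef.
\end{proposition}

\begin{proof}
We use relative Sullivan models and semifree modules as in \cite{FHT}. Let $\cA=R\otimes\bigwedge V$, with $V$ in positive degrees, be a relative Sullivan model of $R\to A_G^\bu(M)$, and put $H=H(\cA)$. A fixed point gives an augmentation $\cA\to R$. If $I$ is its kernel, then $\cA=R\oplus I$ and $I\subset\cA^+$.

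By \eqref{EM}, the $k$th tensor power $\cA_k$ of $\cA$ over $R$ is a relative Sullivan model for $A_G^\bu(M^k)$. By hypothesis there is a map of $R$CDGA's $\cA_{r+1}\to H(\cA_{r+1})$ inducing the identity. For $k\le r+1$ the algebra $\cA_k$ is a retract of $\cA_{r+1}$, so we also obtain maps $\mu_k:\cA_k\to H(\cA_k)$ inducing the identity.

We claim that the K\"unneth map
\begin{equation}\label{kunneth}
H^{\otimes_Rk}\to H(\cA_k)
\end{equation}
is onto for $k\le r+1$. Let $k\ge2$ and assume this for $k-1$. As a complex, $\cA_k$ is the direct sum of the $I^{\otimes S}$ for $S\subset\{1,\dots,k\}$. When $S$ is a proper subset, $I^{\otimes S}$ lies in a copy of $\cA_{k-1}$, so its cohomology is in the image of \eqref{kunneth}. A cocycle $z$ in the remaining summand lies in $\cA_k^+\cdot\cA_k^+$, so $[z]=\mu_k(z)$ is decomposable. Hence the image of \eqref{kunneth} is a subalgebra which maps onto the indecomposables. This proves the claim.

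Let $F_\bu\to H$ be the minimal graded free resolution over $R$, and let $\ell$ be its length. Its total complex $F$ is semifree, as is $\cA$, and both map quasi-isomorphically to $H$. They are therefore homotopy equivalent over $R$, and so are their tensor powers. By the claim,
$$H(F)^{\otimes_R(r+1)}\to H(F^{\otimes_R(r+1)})=\bigoplus_jH_j(F_\bu^{\otimes_R(r+1)})$$
is onto. Its image lies in the summand $j=0$. Thus $F_\bu^{\otimes_R(r+1)}$ is again a minimal free resolution, of length $(r+1)\ell$. Since $R$ is a polynomial ring in $r$ variables, Hilbert's syzygy theorem gives $(r+1)\ell\le r$, whence $\ell=0$. So $\cA$ is homotopy equivalent to the free module $H$, and $H\to H(\cA\otimes_R\R)=H^\bu(M)$ is onto.
\end{proof}

\section{$G$-formal complex manifolds}

In this section we prove the formality theorems. All actions are holomorphic.

\subsection{$\ddb$-manifolds}

Give $\fk^*$ bidegree $(1,1)$, as in \cite{Li}. The differential of $B(M)\otimes\C$ then has components of bidegrees $(1,0)$ and $(0,1)$, so we have a first quadrant double complex. The following lemma is a variant of the known equivariant $\ddb$-lemma, for which see \cite{Li}, \cite{Te}, \cite{CZ}; compare also \cite{PSZ}. We give a proof which needs no metric.

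\begin{lemma}\label{eqddb}
If $M$ is an almost ef $\ddb$-manifold, then $B(M)\otimes\C$ satisfies the $\ddb$-lemma.
\end{lemma}

\begin{proof}
Write $B=B(M)\otimes\C$, and let $F^j\subset B$ consist of the elements of polynomial degree at least $j$. By averaging, the double complex
$$F^j/F^{j+1}=(S^j\fk^*\otimes A^\bu(M;\C))^{G^0}$$
is a direct summand of a sum of shifted copies of $A^\bu(M;\C)$. So it satisfies the $\ddb$-lemma. Its cohomology is $(S^j\fk^*)^{G^0}\otimes H^\bu(M;\C)$.

Every class on $M$ extends to a cocycle of $A_K^\bu(M)$, and, after averaging over $G^0$, to a cocycle of $B$. Multiplying by invariant polynomials, we see that $H(F^j)\to H(F^j/F^{j+1})$ is onto for all $j$. By induction, $H(B)\to H(B/F^j)$ is onto for all $j$. Hence the connecting homomorphisms of
$$0\to F^j/F^{j+1}\to B/F^{j+1}\to B/F^j\to0$$
vanish. By Lemma \ref{extension} of the appendix and induction, each $B/F^j$ satisfies the $\ddb$-lemma. Since $B$ agrees with $B/F^j$ in degrees less than $2j$, so does $B$.
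\end{proof}

\begin{theorem}\label{general}
Let $M_0\to M_1\to\dots\to M_l$, $l\ge0$, be equivariant holomorphic maps between almost ef $\ddb$-manifolds. Then
$$A_G^\bu(M_l)\to\dots\to A_G^\bu(M_0)$$
is a formal diagram of $R$CDGA's. In particular each $M_i$ is $G$-formal. It is also $G$-formal at each of its fixed points.
\end{theorem}

\begin{proof}
Put $\Gamma=G/G^0$, $A_i=A_{G^0}^\bu(M_i)$ and $B_i=B(M_i)$. Let $a_i$ and $\fk_i$ be attached to $M_i$ as in section 3. For the map $f:M_i\to M_{i+1}$ we have $a_if^*=a_{i+1}$, so $\fk_i\subset\fk_{i+1}$. Thus the $B_i$ form a diagram whose maps preserve the bigradings, and $\operatorname{res}:A_i\to B_i$ is a $\Gamma$-equivariant morphism of diagrams.

Choose a $\Gamma$-stable complement $W_l$ to $\ker a_l$. Suppose that $W_{i+1}$ has been chosen. The equation $a_if^*=a_{i+1}$ shows that $f^*W_{i+1}\cap\ker a_i=0$, so we may choose a $\Gamma$-stable complement $W_i$ to $\ker a_i$ containing $f^*W_{i+1}$. Dividing by the ideals generated by the $W_i$, we obtain from Lemma \ref{split} algebra maps
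$$\lambda:H(B_i)\to H(A_i),\qquad\lambda\circ H(\operatorname{res})=\operatorname{id},$$
which commute with $\Gamma$ and with the maps of the diagram. Being left inverse to $H(\operatorname{res})$, they are $R$-linear.

By Lemma \ref{eqddb} we have the quasi-isomorphisms \eqref{dgms} for each $B_i$. They are maps of $R$-algebras, since the homogeneous elements of $R$ give cocycles of pure type. Write $B_i[t,dt]=B_i\otimes\bigwedge(t,dt)$, with $t$ of degree zero, and define
$$P_i=\{(x,h,z)\in A_i\times B_i[t,dt]\times Z(B_i)\ |\ h(0)=\operatorname{res}x,\ h(1)=z\}.$$
This is a diagram of $R$CDGA's with an action of $\Gamma$. Consider the morphisms
\begin{equation}\label{roof}
A_i\leftarrow P_i\to H(A_i)
\end{equation}
which send $(x,h,z)$ to $x$ and to $\lambda\mu(z)$, respectively. The first is a quasi-isomorphism. Indeed, it is the pull-back along $\operatorname{res}$ of the map
$$\{(h,z)\ |\ h(1)=z\}\to B_i,\qquad(h,z)\mapsto h(0),$$
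which is surjective, and is a quasi-isomorphism because $Z(B_i)\to B_i$ is one. If $(x,h,z)$ is a cocycle, then $[z]=[\operatorname{res}x]$ in $H(B_i)$, so that $\lambda\mu(z)=[x]$. Thus the two arrows in \eqref{roof} induce the same map in cohomology, and the second is a quasi-isomorphism too. Taking $\Gamma$-invariants in \eqref{roof} proves the first assertion.

If $p\in M_i$ is fixed, then $\fk_i=\fg$ and $B_i=A_i$. The maps \eqref{dgms} are natural for the inclusion of $p$, and are identities for a point. Their $\Gamma$-invariants are therefore quasi-isomorphisms of algebras augmented over $R$.
\end{proof}

\begin{corollary}\label{iff}
Let $G$ be connected of rank $r$, acting with a fixed point on a $\ddb$-manifold $M$. The following are equivalent:
\begin{enumerate}
\item $M$ is ef.
\item $M^k$ is $G$-formal for every $k\ge1$.
\item $M^{r+1}$ is $G$-formal.
\end{enumerate}
\end{corollary}

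\begin{proof}
Products of ef manifolds are ef, and products of $\ddb$-manifolds are $\ddb$-manifolds by Remark \ref{product}. So (1) implies (2) by Theorem \ref{general}. Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{powers}.
\end{proof}

\subsection{K\"ahler manifolds and class $\mathcal C$}

We need the following consequence of a theorem of Jia and Meng, \cite{JM}, Theorem 1.1. If $M$ is in class $\mathcal C$, there is a bimeromorphic holomorphic map $\pi:\tilde M\to M$ from a compact K\"ahler manifold, such that the action of the identity component of $\operatorname{Aut}(M)$ lifts holomorphically to $\tilde M$.

\begin{theorem}\label{main}
Let a compact Lie group $G$ act holomorphically on a compact K\"ahler manifold $M$, or more generally on a manifold $M$ in class $\mathcal C$. Then $M$ is $G$-formal, and is $G$-formal at any fixed point. Moreover, any chain $M_0\to\dots\to M_l$ of equivariant holomorphic maps between such manifolds induces a formal diagram of $R$CDGA's.
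\end{theorem}

\begin{proof}
By Theorem \ref{general} it suffices to show that $M$ is almost ef. If $M$ is K\"ahler, this follows from Lemma \ref{HL} and the hard Lefschetz theorem. In general, lift the action of $G^0$ to a K\"ahler manifold $\tilde M$ as above. The bimeromorphic map $\pi$ induces an isomorphism on $H^1$, so $M$ and $\tilde M$ determine the same group $K$. Given $x\in H^\bu(M)$, extend $\pi^*x$ to a class $\tilde x\in H_K^\bu(\tilde M)$. The equivariant Gysin image $\pi_*\tilde x\in H_K^\bu(M)$ then extends $\pi_*\pi^*x=x$.
\end{proof}

\begin{corollary}
Let $M$ and $N$ be $G$-manifolds as in Theorem \ref{main}. Then $EG\times_GM$ is formal over $\mathbb Q$. If $G$ is connected and $L\subset G$ is a closed, connected subgroup, there are isomorphisms of algebras
\begin{align*}
H_L^\bu(M)&\approx\operatorname{Tor}_R(H^\bu(BL),H_G^\bu(M)),\\
H_G^\bu(M\times N)&\approx\operatorname{Tor}_R(H_G^\bu(M),H_G^\bu(N)).
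\end{align*}
\end{corollary}

\begin{proof}
For cohomology of finite type, formality descends from $\R$ to $\mathbb Q$ by \cite{HS}, Corollary 6.9. The isomorphisms follow on replacing the Cartan complexes on the left of \eqref{EM} by their cohomology.
\end{proof}

\begin{remark}
By Lemma \ref{HL}, the conclusions of Theorem \ref{main} also hold for $\ddb$-manifolds whose cohomology algebras have the hard Lefschetz property.
\end{remark}

\begin{remark}
Chains cannot be replaced by arbitrary diagrams in Theorem \ref{main}. Let $G=E$ be an elliptic curve acting on itself by translation, and consider the projections $E\leftarrow E\times E\to E$. They give a diagram $A_1\to A_{12}\leftarrow A_2$ for which $A_1\otimes_R^{\mathbf L}A_2\to A_{12}$ is a quasi-isomorphism, by \eqref{EM}. This property is preserved by quasi-isomorphisms of diagrams. The cohomology diagram $\R\to H^\bu(E)\leftarrow\R$ does not have it, since there the map factors through $\R\otimes_R\R=\R$.
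\end{remark}

\section{Two Examples}

In this section $T=S^1$ and $R=\R[u]$. We show that in Theorem \ref{main} one cannot replace class $\mathcal C$ by the $\ddb$-lemma, nor holomorphic actions by Hamiltonian ones.

\subsection{Example: a holomorphic action on a $\ddb$-manifold}

We shall apply Proposition \ref{powers} to a finite quotient of a principal elliptic bundle. The use of finite quotients to discard unwanted Dolbeault classes is familiar from \cite{SfT} and \cite{KS}.

Let $\Sigma$ be an elliptic curve, and let $\sigma$ be translation by a point of order two. On $\Sigma\times\CP^1$, let $\sigma$ act on the first factor and let $T$ rotate the second. Choose $p_1,p_2\in\Sigma$ so that $p_1,p_2,\sigma p_1,\sigma p_2$ are distinct, and let $Y$ be the blow-up at the corresponding four points of $\Sigma\times\{0\}$. Both actions lift to $Y$, and $\sigma$ acts freely. Denote the exceptional curves by $C_1,C_2,\sigma C_1,\sigma C_2$, and put
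$$D=C_1+C_2-\sigma C_1-\sigma C_2,\qquad c=[D].$$
Write $A^\pm$ and $H^\pm$ for the eigenspaces of $\sigma$ in the complex forms and cohomology of $Y$. Then $\dim H^+=10$, while $H^-$ is spanned by the two $(1,1)$-classes $[C_j]-[\sigma C_j]$. We have $c\in H^-$ and $c^2=-4$.

Let $L^\times$ be the complement of the zero section in $\mathcal O(D)$, and let $s$ be a meromorphic section with divisor $D$. Over the complement of $D$, define
$$t\cdot(zs(y))=zs(ty),\qquad\sigma(zs(y))=z^{-1}s(\sigma y)\qquad(t\in T,\ z\in\C^*).$$
Since $D$ is $T$-invariant and $\sigma^*D=-D$, these formulas extend to commuting holomorphic actions on $L^\times$. They descend to $N=L^\times/2^{\mathbb Z}$, which is a principal bundle over $Y$ with fiber the elliptic curve $E=\C^*/2^{\mathbb Z}$. Thus $Q=N/\sigma$ is a compact complex threefold with a holomorphic $T$-action.

\begin{lemma}\label{Qddb}
$Q$ is a $\ddb$-manifold, and the sum of its Betti numbers is $20$.
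\end{lemma}

\begin{proof}
Let $\rho=\log|\cdot|^2$ be the function on $L^\times$ given by a Hermitian metric. Replacing $\rho$ by $(\rho-\sigma^*\rho)/2$, which comes from another such metric, we may assume that $\sigma^*\rho=-\rho$. The forms $\theta=\partial\rho$ and $\tb=\db\rho$ descend to $N$. The form $\Omega=\ddb\rho$ descends to $Y$ and represents a non-zero multiple of $c$. All three change sign under $\sigma$, and
$$\partial\theta=\db\tb=0,\qquad\db\theta=-\Omega,\qquad\partial\tb=\Omega.$$

The compact complex group $E$ acts holomorphically, hence trivially, on the finite-dimensional Dolbeault cohomology of $N$. This cohomology is therefore computed by the $E$-invariant forms $A^\bu(Y;\C)\otimes\bigwedge(\theta,\tb)$. Taking $\sigma$-invariants, we find that $H_{\db}(Q)$ is the cohomology of
$$(A^+\oplus\theta A^-)\ \oplus\ \tb(A^-\oplus\theta A^+).$$
The two summands are mapping cones of multiplication by $\Omega$, up to sign. Hence $H_{\db}(Q)$ has a filtration with quotients
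\begin{equation}\label{pieces}
H^+/cH^-,\qquad\theta\ker(c|_{H^-}),\qquad\tb(H^-/cH^+),\qquad\theta\tb\ker(c|_{H^+}).
\end{equation}
Here $cH^-=H^4(Y;\C)$ and $cH^+=\C c$, and $\ker(c|_{H^+})$ is the part of $H^+$ of positive degree. The dimensions in \eqref{pieces} are thus $9,1,1,9$. We shall represent a basis of each quotient by $d$-closed forms of pure type on $Q$.

For the first, use $\sigma$-invariant harmonic forms of pure type and degree at most three, for an invariant K\"ahler metric on $Y$.

For the second, let $\tau\in A^-$ be a real closed $(1,1)$-form whose class spans $\ker(c|_{H^-})$. Choose $\beta\in A^+$ of type $(2,1)$ with $\db\beta=-\Omega\tau$. As $Y$ is a surface, $\partial\beta=0$, so $\theta\tau-\beta$ is closed. Its conjugate serves for the third quotient, because $c^2\ne0$ implies $[\tau]\notin\C c$.

For the fourth, let $\alpha\in A^+$ be harmonic, of pure type and positive degree. The closed form $\Omega\alpha\in A^-$ has degree at least three, so it is exact. Hence $\Omega\alpha=\ddb\gamma$ for some $\gamma\in A^-$ of the same type as $\alpha$. On $L^\times$ we compute
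$$\ddb(\tfrac12\rho^2\alpha-\rho\gamma)=\theta\tb\alpha-\theta\,\db\gamma+\tb\,\partial\gamma-\Omega\gamma.$$
The right side is therefore closed. It has pure type and descends to $Q$.

These twenty forms give a basis of $H_{\db}(Q)$. The same calculation with $\theta$ and $\tb$ interchanged shows that they give a basis of $H_\partial(Q)$. Now apply Lemma \ref{reps} of the appendix.
\end{proof}

\begin{theorem}\label{ex1}
For every $n\ge6$ there is a $\ddb$-manifold of complex dimension $n$, with a holomorphic circle action having fixed points, which is not $S^1$-formal.
\end{theorem}

\begin{proof}
The set $Y^T$ consists of the proper transforms $\Sigma_0,\Sigma_\infty$ of $\Sigma\times\{0\}$ and $\Sigma\times\{\infty\}$, and of one further point on each exceptional curve. Near such a point the exceptional curve is defined by the affine coordinate $w$ of $\CP^1$. So $w^{\pm1}s$ is a local frame of $\mathcal O(D)$, and $T$ acts on the fiber of $N$ by non-trivial translations. Over $\Sigma_0$ and $\Sigma_\infty$ the action on $N$ is trivial. Since $T$ is connected and $N\to Q$ is a covering, $Q^T$ is the union of the two surfaces $(N|_{\Sigma_j})/\sigma$.

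By the Serre spectral sequence, each of these has total Betti number at most $\dim(H^\bu(\Sigma)\otimes H^\bu(E))^\sigma$. This number is $8$, as $\sigma$ acts trivially on $H^\bu(\Sigma)$ and by $-1$ on $H^1(E)$. Thus
$$0<\dim H^\bu(Q^T)\le16<20=\dim H^\bu(Q).$$
By the localization theorem \cite{AP}, $Q$ is not ef. By Proposition \ref{powers}, $Q\times Q$ is not $T$-formal. Neither is $Q\times Q\times\CP^{n-6}$, with trivial action on the last factor, since formality passes to retracts as in the proof of that proposition. These are $\ddb$-manifolds by Lemma \ref{Qddb} and Remark \ref{product}.
\end{proof}

\subsection{Example: a Hamiltonian action on a projective manifold}

Tolman \cite{To} constructed a Hamiltonian torus action with no invariant K\"ahler structure, and its underlying manifold was later found to be K\"ahler \cite{GKZ}. Our obstruction will be a Massey product in equivariant cohomology. Massey products were produced by blowing up in \cite{BT}, and were studied for Hamiltonian actions in \cite{StT}. We shall drag the center of a blow-up around a loop of fixed points which is contractible in the manifold, but not in the fixed-point set.

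Let $T$ act on $\CP^3$ by scaling the last coordinate. Let $X$ be the blow-up along a smooth quartic curve in the fixed plane, with an invariant K\"ahler form $\omega_X$. The normal bundle of the quartic is a sum of line bundles of weights $0$ and $1$. The second summand defines a section $F$ of the exceptional divisor. This is a fixed curve of genus three, along which the tangent bundle of $X$ has weights $0,1,-1$. The normal bundle of the exceptional divisor has weight $1$ there.

Take two disjoint annuli in $F$ with connected complement. Let $\gamma_1,\gamma_2$ be loops, based in the complement, such that $\gamma_j$ crosses the $j$th annulus once and misses the other. Let $b_j$ be a closed $1$-form supported in the $j$th annulus with $\int_{\gamma_j}b_j=1$. Parametrize the commutator $\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$ by a smooth map $\gamma:S^1\to F$. Then $\gamma$ is null-homologous, and for a function $g$ on $S^1$ we have
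\begin{equation}\label{iterated}
\gamma^*b_1=dg,\qquad\int_{S^1}g\,\gamma^*b_2=1.
\end{equation}
Indeed, we may take $g=1$ along $\gamma_2$ and $g=0$ along $\gamma_2^{-1}$.

Pull $b_j$ back to an invariant tubular neighborhood of the exceptional divisor, and multiply by an equivariant Thom form of the divisor \cite{GS}. With a suitable choice of sign, we obtain cocycles $\beta_1,\beta_2\in A_T^3(X)$ such that
\begin{equation}\label{betas}
\beta_1\beta_2=0,\qquad\beta_j|_F=ub_j.
\end{equation}
Put $x_0=\gamma(1)$, and let $\Delta\subset\C$ be the closed unit disk.

\begin{lemma}\label{family}
There are an invariant open neighborhood $V$ of $x_0$ and a smooth family $\phi_\zeta$, $\zeta\in\Delta$, of symplectomorphisms of $X$, such that for $|\zeta|=1$ the map $\phi_\zeta|_V$ is equivariant and $\phi_\zeta(x_0)=\gamma(\zeta)$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to a loop of unitary frames whose vectors have weights $0,1,-1$. Since $X$ is simply-connected, $\pi_1(U(3))$ maps onto the fundamental group of the frame bundle. After multiplying the first vector by a power of $\zeta$, we may therefore extend the loop to a smooth family of frames over $\Delta$.

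Apply Moser's proof of the Darboux theorem \cite{MS}, with the radial primitive, to the exponential maps of the K\"ahler metric. For some $\delta>0$ this gives symplectic embeddings into $X$ of the $\delta$-balls of all tangent spaces. They depend smoothly on the base point and are compatible with the action of $T$. Composing with our frames, we get symplectic embeddings $j_\zeta$ of the ball $B_\delta\subset\C^3$ into $X$. For $|\zeta|=1$ we have $j_\zeta(0)=\gamma(\zeta)$, and $j_\zeta$ is equivariant for the weights $0,1,-1$.

The path of embeddings $j_{1+s(\zeta-1)}$, $0\le s\le1$, is generated by unique Hamiltonians on their images which vanish at the centers. Cut these off by a fixed bump function on $B_\delta$, equal to $1$ on $B_{\delta/2}$, and let $\phi_\zeta$ be the time-one map. Then $\phi_\zeta j_1=j_\zeta$ on $B_{\delta/2}$, and we take $V=j_1(B_{\delta/2})$.
\end{proof}

Let $C\subset\CP^2$ be a smooth cubic. Choose a smooth map $\zeta:\CP^2\to\Delta$ which takes an open neighborhood $U$ of $C$ into $S^1$, and for which $\zeta|_C:C\to S^1$ is non-zero on $H^1$. By \eqref{iterated}, the class
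$$\eta=(\zeta|_C)^*[g\,\gamma^*b_2]\in H^1(C)$$
is non-zero. Let $T$ act on $M_0=\CP^2\times X$ through the second factor, and define a new action by
$$t\star m=\Phi^{-1}(t\,\Phi(m)),\qquad\Phi(y,x)=(y,\phi_{\zeta(y)}(x)).$$
By Lemma \ref{family}, the two actions agree on $U\times V$. Hence both lift to the complex blow-up $\pi:M\to M_0$ along the fixed curve $Z=C\times\{x_0\}$. The manifold $M$ is a simply-connected rational projective fivefold.

\begin{lemma}\label{ham}
After conjugation by a diffeomorphism of $M$, the action $\star$ preserves a K\"ahler form and is Hamiltonian.
\end{lemma}

\begin{proof}
Let $\omega_P$ be the Fubini-Study form of $\CP^2$. The usual construction of a K\"ahler form on a blow-up gives a closed $(1,1)$-form $\kappa$, compactly supported in $\pi^{-1}(U\times V)$, such that $\pi^*(\omega_P+\omega_X)+\kappa$ is K\"ahler. By averaging, we may take $\kappa$ invariant under the holomorphic action, and hence under $\star$.

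Let $\bar\omega_X$ be the average of $\omega_X$ on $M_0$ under $\star$. It is cohomologous to $\omega_X$, equals $\omega_X$ on $U\times V$, and restricts to $\omega_X$ on every $\{y\}\times X$. For $k\ge1$ and $0\le s\le1$, put
$$\omega_s=k\omega_P+(1-s)\omega_X+s\bar\omega_X,\qquad\Omega_s=\pi^*\omega_s+\kappa.$$
We have $\omega_s^5=10k^2\omega_P^2\omega_X^3+O(k)$, uniformly in $s$. Fix $k$ so large that all the $\omega_s$ are symplectic. Over $U\times V$ the form $\Omega_s$ equals the K\"ahler form $\Omega_0$, and elsewhere it equals $\pi^*\omega_s$. So the $\Omega_s$ are cohomologous symplectic forms. By Moser's theorem, a diffeomorphism carries the $\star$-invariant form $\Omega_1$ to $\Omega_0$. The resulting action is Hamiltonian because $H^1(M)=0$.
\end{proof}

\begin{theorem}\label{ex2}
For every $n\ge5$ there are a simply-connected rational projective manifold of complex dimension $n$, a K\"ahler form on it, and a Hamiltonian circle action for this form, whose Borel construction has a non-trivial triple Massey product. In particular, the manifold is not $S^1$-formal.
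\end{theorem}

\begin{proof}
By Lemma \ref{ham} it suffices to find such a product for the action $\star$ on $M$, since it persists on $M\times\CP^{n-5}$. All equivariant cohomology of $M$ and $M_0$ below refers to $\star$.

Let $p:E\to Z=C$ be the exceptional divisor of $\pi$. Let $\epsilon\in A_T^2(M)$ be an equivariant Thom form of $E$, supported in an invariant tubular neighborhood, and put $e=[\epsilon]|_E$. As $Z$ has complex codimension four, the Leray-Hirsch theorem gives
\begin{equation}\label{LH}
H_T^\bu(E)=\bigoplus_{j=0}^3e^j\,H^\bu(C)[u].
\end{equation}

We first claim that every $w\in H_T^5(M)$ restricts to an element of $eH_T^3(E)$. Write $w|_E=p^*w_0+ev$, with $w_0\in H_T^5(Z)$ and $v\in H_T^3(E)$. The class $ev$ is the restriction of the Gysin image of $v$, so $p^*w_0$ extends to $M$. Since $\pi$ induces an isomorphism $H_T^\bu(M_0,Z)\approx H_T^\bu(M,E)$, the long exact sequences of these pairs show that $w_0$ extends to $M_0$. By means of $\Phi$, restriction from $M_0$ to $Z$ factors through the map
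$$H^\bu(\CP^2\times F)[u]\to H^\bu(C)[u]$$
induced by $y\mapsto(y,\gamma(\zeta(y)))$. This map vanishes in odd degrees, because $\gamma$ is null-homologous. Hence $w_0=0$, as claimed.

Pull $\beta_1,\beta_2$ back by the equivariant map $\operatorname{pr}_X\Phi\pi:M\to X$, keeping their names. On $E$ this map is $\gamma\zeta p$. By \eqref{iterated} and \eqref{betas}, the form $\beta_2|_E$ is exact, and $\beta_1|_E=d_T(u\,(\zeta p)^*g)$. The tubular neighborhood retracts equivariantly to $E$, so it carries an equivariant form $h$ of degree two with
$$d_Th=\beta_1,\qquad h|_E=u\,(\zeta p)^*g.$$
On $M$ we now have $\epsilon\beta_1=d_T(\epsilon h)$ and $\beta_1\beta_2=0$. So the Massey product $\langle[\epsilon],[\beta_1],[\beta_2]\rangle$ is defined. Up to sign it is represented by $m=[\epsilon h\beta_2]\in H_T^7(M)$, and
$$m|_E=eu^2\eta.$$

Suppose that the product contains zero. Then $m=[\epsilon]w+w'[\beta_2]$ for some $w\in H_T^5(M)$ and $w'\in H_T^4(M)$. Restricting to $E$ and using the claim, we obtain
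$$eu^2\eta\in e^2H_T^3(E)=e^2uH^1(C)\oplus e^3H^1(C).$$
Since $\eta\ne0$, this contradicts \eqref{LH}.
\end{proof}

\begin{remark}
These actions are ef, by Lemma \ref{HL}. Thus they satisfy every hypothesis of \cite{Li}, Theorem 5.1, except holomorphy. By Theorem \ref{general}, they are not equivariantly homotopy equivalent to holomorphic actions on any $\ddb$-manifold.
\end{remark}

\appendix

\section{Double complexes}

Here we prove the two criteria for the $\ddb$-lemma which were used above. Double complexes are over $\C$ and lie in the first quadrant. We regard them as bigraded modules over the exterior algebra $\Lambda=\bigwedge(\partial,\db)$. The following is \cite{DGMS}, Proposition 5.17.

\begin{proposition}\label{structure}
For a double complex $C$, the following are equivalent:
\begin{enumerate}
\item $C$ satisfies the $\ddb$-lemma.
\item $C=D\oplus S$, where $\partial=\db=0$ on $D$, and $S$ is free over $\Lambda$.
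\item Both spectral sequences of $C$ degenerate at $E_1$, and for every $n$ the two induced filtrations of $H^n(C)$ are $n$-opposite.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{extension}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of double complexes whose connecting homomorphism in total cohomology is zero. If $C'$ and $C''$ satisfy the $\ddb$-lemma, then so does $C$.
\end{lemma}

\begin{proof}
Write $C'=D'\oplus S'$ and $C''=D''\oplus S''$ as in (2). The algebra $\Lambda$ is finite-dimensional and self-injective, so free bigraded modules are both projective and injective. Hence $C\approx S'\oplus S''\oplus C_0$, where $C_0$ is the preimage of $D''$ modulo $S'$. This is an extension of $D''$ by $D'$. Free modules are acyclic, so the connecting homomorphism is the map $D''\to D'$ induced by the differential of $C_0$. Thus $d=0$ on $C_0$, and its components $\partial$ and $\db$ vanish there too.
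\end{proof}

\begin{lemma}\label{reps}
A double complex $C$ satisfies the $\ddb$-lemma if and only if it has a bigraded subspace $D$ of $d$-closed elements which maps isomorphically to both $H_\partial(C)$ and $H_{\db}(C)$. In this case $D\approx H(C)$.
\end{lemma}

\begin{proof}
Necessity follows from (2). Conversely, the inclusion of $D$ induces an isomorphism of both spectral sequences from $E_1$ on. It therefore identifies $D$ with $H(C)$, together with both filtrations, and (3) holds.
\end{proof}

\begin{remark}\label{product}
By Lemma \ref{reps} and the K\"unneth formula for Dolbeault cohomology, a product of $\ddb$-manifolds is a $\ddb$-manifold.
\end{remark}

\end{document}
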